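# Exponentially long-lived nonthermal magnetic order in the two-component Bose-Hubbard model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dynamical mean-field simulations indicate that a two-component bosonic Mott insulator stays magnetized after an interaction quench. We prove this for the exact dynamics on the Bethe lattice at finite coordination number $z$ and strong coupling. With any fixed Fock-space truncation, the transverse magnetization survives for a time $J^{-1}e^{c\sqrt{U/J}}$, and for a time $J^{-1}e^{cU/J}$ when the ratio of the interactions is rational. This includes quenches whose thermal magnetization vanishes as $J/U\to0$. For $z=6$, $1/2\le U_{12}/U<1$ and a polarized initial state, $|S_x|$ stays above $0.35$. Without truncation, the order survives for a time of order $U^2/J^3$, and after weak quenches it never decays. The main tool is an inequality that forces long-range order in every state of low superexchange energy, so no assumption of thermalization is needed.

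## I. Introduction

Two species of bosons in a deep optical lattice realize an XXZ magnet through superexchange. When the inter-species repulsion is the weaker one, the Mott insulator is an $xy$-ferromagnet [1–3]. Tan, Yuan and Li [4] studied its quench dynamics by extending nonequilibrium bosonic dynamical mean-field theory [5] to two components. On the Bethe lattice with $z=6$, they found that a sudden increase of $U_{12}$ traps the magnetization at a nonthermal value. Their calculation uses the noncrossing approximation, a truncated Fock space and a finite time window. It therefore leaves open whether the exact dynamics has such a plateau, and how long it lasts.

A mechanism was proposed for fermions by Werner, Tsuji and Eckstein [6]: the quench energy is stored in doublons, which decay slowly. Steiner et al. [7] recently analyzed the resulting prethermal state within a generalized Gibbs ensemble. Slow doublon decay was proved by Abanin, De Roeck, Ho and Huveneers [8], and Gallone [9] improved their time scale to a pure exponential. These theorems provide almost conserved quantities, but they do not show that an order parameter survives. The theory of prethermal phases takes that step by assuming thermalization under an effective Hamiltonian [10,11]. Stability theorems that avoid this assumption treat gapped systems or discrete symmetries [12].

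In this work, we prove that the $xy$ order, which breaks a continuous symmetry, survives the quench. We first show that on the Bethe lattice a low superexchange energy implies long-range order in any state, in or out of equilibrium. We then show that this energy is separately conserved for exponentially long times. The first step uses the spectral gap of the lattice, whose role in equilibrium symmetry breaking was discussed in Refs. [13,14]. To our knowledge, this is the first proof of nonthermal order with a broken continuous symmetry over such times in a Hubbard model.

Section II introduces the model and two static inequalities. Section III gives the dynamical results, the main one being Theorem 4. Section IV summarizes them and states their limits. The longer estimates are in the Appendix.

## II. Model and Method

We place exactly $N$ atoms on a $z$-regular graph with $N$ sites and $N_b=zN/2$ bonds $e=\{i,j\}$. The Hamiltonian is $H=H_0+K$, with $H_0=\sum_iu_i$, $K=\sum_eK_e$ and

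$$
u_i=\frac U2\sum_{\sigma=1,2}n_{i\sigma}(n_{i\sigma}-1)+Vn_{i1}n_{i2},\qquad
K_e=-J\sum_\sigma\big(b^\dagger_{i\sigma}b_{j\sigma}+\mathrm{h.c.}\big). \tag{1}
$$

Here $V\equiv U_{12}$ and $0<V<U$. The *truncated model* is the projection of $H$ onto $n_{i\sigma}<N_{\max}$, for any fixed $N_{\max}\ge3$. Reference [4] uses $N_{\max}=4$. Unless stated otherwise, our results hold both with and without truncation.

Throughout, $\varepsilon=J/U$ is sufficiently small, and we set $\hbar=U=1$ in proofs. A state has *low energy* if $\langle H\rangle\le C_0\varepsilon^2UN$ for a fixed $C_0$. The constants $C,c>0$ and the threshold on $\varepsilon$ may depend on $z$, $C_0$, the interaction ratios and $N_{\max}$. They do not depend on $N$ or $t$.

Let $S_i^a=\frac12 b_i^\dagger\sigma^ab_i$. The order parameters are

$$
M^2=\frac1{N^2}\Big\langle\Big(\sum_iS_i^x\Big)^2+\Big(\sum_iS_i^y\Big)^2\Big\rangle,\qquad
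M_z^2=\frac1{N^2}\Big\langle\Big(\sum_iS_i^z\Big)^2\Big\rangle. \tag{2}
$$

The quantity $M_z$ is conserved. In a clustering state polarized along $x$, $M$ is the magnetization $|S_x|$.

### A. Superexchange as a lower bound

Let $P_i$ project onto $n_i=n_{i1}+n_{i2}=1$, and put $P_S=\prod_{i\in S}P_i$ and $s_i^a=2S_i^aP_i$. With $u_e=u_i+u_j$, the superexchange Hamiltonian [1,2] is $H_{\rm sx}=\sum_eh_e$, where

$$
h_e=-P_eK_eu_e^{-1}K_eP_e=-\frac{J^2}{V}\Big[s_i^xs_j^x+s_i^ys_j^y+\Delta s_i^zs_j^z+(2+\Delta)P_e\Big],\qquad \Delta=\frac{2V}U-1. \tag{3}
$$

Indeed, $h_e$ equals $-4J^2/U$ on parallel spins, $-4J^2/V$ on the triplet with $S^z=0$, and zero on the singlet.

Let $c_a$ be the bond average of $\langle s_i^as_j^a\rangle$, and let $c_\perp=c_x+c_y$. We define the *exchange correlator* $\mathcal E$ and the conserved *reduced energy* $w$ by

$$
\mathcal E=c_\perp+\Delta c_z,\qquad \langle H\rangle=-N_b\frac{J^2}V\,(2+\Delta+w). \tag{4}
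$$

Thus $w$ is the value that $\mathcal E$ would take if all the energy were superexchange energy. Charge defects are counted by $\mathcal D=\sum_i(1+n_i^2)(1-P_i)$.

**Lemma 1.** Let $\eta=12z^2J/V<1$. Then $\mathcal D\le6H_0/V$ and $H\ge H_{\rm sx}/(1-\eta)$.

*Proof.* At unit filling, the number of empty sites is $\sum_i(n_i-1)_+$. Hence

$$
\mathcal D=\sum_{i:\,n_i\ge2}(n_i^2+n_i)\le3\sum_in_i(n_i-1)\le6H_0/V .
$$

Let $Q_e$ project onto single occupancy of all sites outside $e$ that are adjacent to $e$. The operator $K_e^+=K_eP_eQ_e$ creates an isolated doublon-hole pair. Since $P_eK_eP_e=0$,

$$
K_e=K_e^++K_e^{+\dagger}+K_e',\qquad K_e'=(1-Q_e)K_e+Q_e(1-P_e)K_e(1-P_e).
$$

From $\pm K_e\le J(n_i+n_j)$ we get $\pm K_e'\le J(n_i+n_j)(1-P_eQ_e)$. Each site lies in or next to at most $z^2$ bonds, so

$$
\pm\sum_eK_e'\le2z^2J\mathcal D\le\eta H_0 .
$$

Let $\Gamma_e$ project onto an isolated doublon-hole pair on $e$. A doublon belongs to at most one such pair, so $H_0\ge\sum_eu_e\Gamma_e$. Since $K_e^+=\Gamma_eK_e^+$, completing the square gives

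$$
(1-\eta)u_e\Gamma_e+K_e^++K_e^{+\dagger}\ge\frac{h_eQ_e}{1-\eta}\ge\frac{h_e}{1-\eta}.
$$

Summing over $e$ proves the claim. ∎

Applying the lemma with $U$ and $V$ halved gives $H-H_0/2\ge-C\varepsilon^2N$. Every low-energy state therefore satisfies, at all times,

$$
\langle H_0\rangle+\langle\mathcal D\rangle\le C\varepsilon^2N. \tag{5}
$$

We associate a *qubit image* with each bosonic state. On each site we measure $P_i$, keep the spin if $n_i=1$, and otherwise insert a maximally mixed qubit. For $i\ne j$, the Pauli correlators $\langle\sigma_i^a\sigma_j^a\rangle$ of the image equal $\langle s_i^as_j^a\rangle$.

Let $m_a^2=N^{-2}\langle(\sum_i\sigma_i^a)^2\rangle$ and $m_\perp^2=m_x^2+m_y^2$. We have $[\sum_i(2S_i^a-s_i^a)]^2\le N\mathcal D$. For low-energy states, Eq. (5) then gives

$$
m_\perp^2=4M^2+O(\varepsilon+N^{-1}),\qquad m_z^2=4M_z^2+O(\varepsilon+N^{-1}). \tag{6}
$$

### B. Long-range order from the exchange correlator

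Let $z\ge3$ and $\lambda=2\sqrt{z-1}/z<1$. Let $\mathsf A$ be the adjacency matrix divided by $z$. We represent the Bethe lattice without a boundary by a *Bethe sequence* of graphs with $N\to\infty$, defined by two properties:

1. For each $\ell$, the fraction of sites whose $\ell$-neighborhood contains a cycle tends to zero.
2. Apart from a simple eigenvalue $1$, all eigenvalues of $\mathsf A$ have modulus at most $\lambda+o(1)$.

Random regular graphs have both properties with probability tending to one, the second by Friedman's theorem [15]. Below, $o(1)$ refers to $N\to\infty$ and is uniform in the state and in time.

Let $\mu$ be the Kesten-McKay spectral measure of $\mathsf A$ on the infinite tree [16]. Define

$$
\alpha_0=\Big(\int\!\sqrt{\lambda-x}\,d\mu\Big)^2,\qquad
\alpha_1=z\Big(\int\! x\sqrt{\lambda-x}\,d\mu\Big)^2,\qquad
\alpha_2=\lambda-\alpha_0-\alpha_1,
$$

$$
\theta_0=\frac{2\lambda-\alpha_0+2\alpha_2+2\alpha_1(1+2/z)}{1+2\alpha_1},\qquad
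\theta_1=\frac{3\lambda-2\alpha_0+6\alpha_2}{1+2\alpha_1},\qquad
\gamma=\frac{1-\lambda}{1+2\alpha_1}. \tag{7}
$$

Set $\theta=(1-\Delta)\theta_0+\Delta\theta_1$ for $\Delta\ge0$, and $\theta=\theta_0+|\Delta|\lambda$ for $\Delta<0$.

**Theorem 1.** On a Bethe sequence, every low-energy state satisfies

$$
4\gamma\,(M^2+M_z^2)\ge\mathcal E-\theta-C\varepsilon-o(1). \tag{8}
$$

For $z=6$, we have $\theta_0<0.885$, $\theta_1<0.795$ and $\gamma<0.224$. For large $z$, we have $\theta=O(z^{-1/2})$ and $\gamma\le1$.

As in the sum-rule method of Kennedy, Lieb and Shastry [17], the idea is to bound the energy that nonuniform modes can carry. Their infrared bound applies only in equilibrium. We replace it by an operator identity.

*Proof.* We work with the qubit image. Let $\lambda_N\to\lambda$ bound the nontrivial eigenvalues of $\mathsf A$, and let $\mathsf R=\sqrt{(\lambda_N-\mathsf A)_+}$. This matrix is real and symmetric, and

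$$
(\mathsf R^2)_{jk}=\lambda_N\delta_{jk}-\mathsf A_{jk}+(1-\lambda_N)/N. \tag{9}
$$

Approximate the square root uniformly by polynomials. By property 1, at all but $o(N)$ sites the diagonal and nearest-neighbor entries of $\mathsf R$ converge to their values on the tree. These are $\int\sqrt{\lambda-x}\,d\mu$ and $\int x\sqrt{\lambda-x}\,d\mu$.

The sum $\sum_j\mathsf R_{ij}^2=\lambda+o(1)$ thus splits into $\alpha_0$ from $j=i$, $\alpha_1$ from the neighbors, and $\alpha_2$ from all other sites. In particular $0\le\alpha_k\le\lambda$, which gives the large-$z$ statement.

Take either $I=\{x,y\}$ and $I^*=\{z\}$, or $I=I^*=\{x,y,z\}$. For fixed $i$, put $L^a=\sum_{j\ne i}\mathsf R_{ij}\sigma_j^a$ and $X=\sum_{a\in I}\sigma_i^aL^a$. The Pauli algebra gives

$$
X^2=\sum_{a\in I}(L^a)^2-2\sum_{j\ne i}\mathsf R_{ij}^2\sum_{a\in I^*}\sigma_i^a\sigma_j^a .
$$

Therefore

$$
\sum_{a\in I}\Big(\sum_j\mathsf R_{ij}\sigma_j^a\Big)^2=(\mathsf R_{ii}+X)^2+(|I|-1)\mathsf R_{ii}^2+2\sum_{j\ne i}\mathsf R_{ij}^2\sum_{a\in I^*}\sigma_i^a\sigma_j^a. \tag{10}
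$$

We take expectations, average over $i$, and evaluate the left side with Eq. (9). On the right we drop the first square and bound each correlator beyond nearest neighbors from below by $-1$. Up to $o(1)$, the two choices of $I$ give

$$
c_\perp+2\alpha_1c_z\le2\lambda-\alpha_0+2\alpha_2+(1-\lambda)m_\perp^2, \tag{11}
$$

$$
(1+2\alpha_1)(c_\perp+c_z)\le3\lambda-2\alpha_0+6\alpha_2+(1-\lambda)(m_\perp^2+m_z^2). \tag{12}
$$

Addition of angular momenta gives Anderson's bound [18], $-\boldsymbol\sigma_i\cdot\sum_{j\sim i}\boldsymbol\sigma_j\le z+2$. Rotating spin $i$ by $\pi$ about the $z$ axis turns it into

$$
c_\perp-c_z\le1+2/z. \tag{13}
$$

Equations (11)–(13) imply, up to $o(1)$,

$$
c_\perp\le\theta_0+\gamma m_\perp^2,\qquad c_\perp+c_z\le\theta_1+\gamma(m_\perp^2+m_z^2).
$$

For $\Delta\ge0$, $\mathcal E$ is a convex combination of the two left sides. For $\Delta<0$, we use the first bound together with $c_z\ge-\lambda_N$, which follows from $\mathsf A\ge-\lambda_N$. Equation (6) then gives Eq. (8). The constants for $z=6$ are evaluated in Appendix A. ∎

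## III. Results

### A. Conservation of the exchange correlator

A quench typically creates doublons with density of order $\varepsilon^2$. Their energy is comparable to the whole superexchange energy, so the two must be separated to an accuracy better than $\varepsilon^2U$ per site.

Put $\zeta=\varepsilon$ if $V/U$ is rational and $\zeta=\sqrt\varepsilon$ otherwise, and let

$$
\tau=J^{-1}e^{c/\zeta}. \tag{14}
$$

**Theorem 2.** On any $z$-regular graph, every low-energy initial state satisfies the following.

(a) For all $t$, $\ \mathcal E(t)\ge w-C\varepsilon$.

(b) For all $t$, $\ |\mathcal E(t)-\mathcal E(0)|\le C(\varepsilon+\varepsilon^2J|t|)$.

(c) In the truncated model, $\ |\mathcal E(t)-\mathcal E(0)|\le C\zeta$ for $|t|\le\tau$.

Part (a) follows from energy conservation and Lemma 1, which gives $H\ge H_{\rm sx}-C\varepsilon^3N$. Parts (b) and (c) are proved in Appendices C and D.

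### B. The thermal state at the same energy

The thermal state is the $N$-atom state of largest entropy with energy at most $\langle H\rangle$. It is the canonical state at the effective temperature of the quench.

**Theorem 3.** Consider a low-energy state on any $z$-regular graph, with $w\le-\delta$ for a fixed $\delta>0$. For small $\varepsilon$, the thermal values of $|c_a|$ and $M^2$ are at most $C\varepsilon\sqrt{\ln(1/\varepsilon)}+C/N$.

*Proof.* Dress the maximally mixed state of singly occupied sites as in Appendix B, with $V_{\rm in}=V$. The resulting state has entropy $N\ln2$ and reduced energy $O(\varepsilon)$, so its energy is below $\langle H\rangle$. Hence the thermal entropy is at least $N\ln2$.

Let $\bar\rho$ be the two-site thermal density matrix, averaged either over bonds or over all pairs of sites. Order the sites. The chain rule and strong subadditivity [19] give

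$$
S(\rho_{ij})\ge S(i\,|\,\text{earlier sites})+S(j\,|\,\text{earlier sites}).
$$

Every site occurs in the same number of pairs. Averaging and using concavity, we get $S(\bar\rho)\ge2\ln2$.

Next, remove the coherences between the block $P_iP_j=1$ and its complement, which cannot decrease the entropy. Let the complement have weight $p$ and conditional mean atom number $\bar n$. By Eq. (5), $p(1+\bar n)\le C\varepsilon^2$. The entropy of four bosonic modes is at most $C(1+\bar n)$, so the complement contributes at most $C\varepsilon^2$. The mixing entropy is at most $C\varepsilon^2\ln(1/\varepsilon)$.

The normalized two-qubit block therefore has entropy at least $2\ln2-C\varepsilon^2\ln(1/\varepsilon)$. By Pinsker's inequality, it lies within trace distance $C\varepsilon\sqrt{\ln(1/\varepsilon)}$ of the maximally mixed state. The bond average now bounds $c_a$. The pair average and Eq. (6) bound $M^2$. ∎

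### C. Quench dynamics of the polarized Mott insulator

We consider two initial states. The *bare* state is

$$
|{\rightarrow}\rangle=\prod_i\frac{b_{i1}^\dagger+b_{i2}^\dagger}{\sqrt2}\,|0\rangle .
$$

The *dressed* state is $e^{-G(V_{\rm in})}|{\rightarrow}\rangle$. It includes the virtual doublons belonging to a pre-quench interaction $0<V_{\rm in}<U$, through the generator

$$
G(V)=\sum_e\big(u_e^{-1}K_eP_e-\mathrm{h.c.}\big). \tag{15}
$$

Both states have low energy, $\mathcal E(0)=1+O(\varepsilon)$ and $M_z^2=1/(4N)$. The bare state has zero energy, so $w=-2-\Delta$. For the dressed state, Appendix B gives

$$
w=1-2\chi^2+O(\varepsilon),\qquad\chi=V/V_{\rm in}-1. \tag{16}
$$

**Theorem 4.** Start from either state on a Bethe sequence, and suppose that $\theta<1$. Put $M_*^2=(1-\theta)/(4\gamma)$.

(i) In the truncated model, for $|t|\le\tau$,

$$
M(t)^2\ge M_*^2-C\zeta-o(1).
$$

(ii) With or without truncation,

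$$
M(t)^2\ge M_*^2-C(\varepsilon+\varepsilon^2J|t|)-o(1).
$$

(iii) For the dressed state with $2\chi^2<1-\theta$, with or without truncation and for all $t$,

$$
M(t)^2\ge M_*^2-\frac{\chi^2}{2\gamma}-C\varepsilon-o(1).
$$

(iv) For the bare state, and for the dressed state with $2\chi^2>1$, the thermal state has

$$
M^2\le C\varepsilon\sqrt{\ln(1/\varepsilon)}+o(1).
$$

In the truncated model, (i)–(iii) also hold on the infinite Bethe lattice, with $M(t)$ replaced by $\langle S_i^x(t)\rangle$ and no $o(1)$ term.

*Proof.* Parts (i)–(iii) combine Theorem 1, Theorem 2 and the conservation of $M_z$. Part (iv) is Theorem 3.

For the last statement, fix $t$. The state is obtained from a product state by finite-time evolution under bounded nearest-neighbor interactions. By the Lieb-Robinson bound [20], each evolved spin operator is approximated in norm by an operator within distance $\ell$. The error tends to zero as $\ell\to\infty$, uniformly in $N$.

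Distant spins therefore factorize, and one-site expectations converge to those on the tree at all but $o(N)$ sites. Hence $M^2\to\langle S_i^x\rangle^2+\langle S_i^y\rangle^2$. The symmetry exchanging the two species gives $\langle S_i^y\rangle=0$. ∎

For $z=6$, the condition $\theta<1$ holds for all $1/2\le V/U<1$. Table I gives the resulting bounds. Its last three columns are the post-quench ratios $30/45$, $35/45$ and $40/45$ of Ref. [4].

**Table I.** Bounds for $z=6$. The saturated magnetization is $1/2$.

| $V/U$ | $1/2$ | $2/3$ | $7/9$ | $8/9$ |
|---|---|---|---|---|
| Upper bound on $\theta$ | 0.885 | 0.855 | 0.835 | 0.815 |
| Lower bound on $M_*$ | 0.358 | 0.402 | 0.429 | 0.454 |

Parts (i) and (iv) together establish nonthermal order. After a strong quench, the magnetization stays a finite fraction of saturation for an exponentially long time, while its thermal value tends to zero with $J/U$. Part (ii) shows that the effect is not caused by truncation. Without it, the order lasts for a time of order $U^2/J^3$, which exceeds the superexchange time by a factor $U/J$.

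After weak quenches the order is permanent. For example, take $z=6$ and quench from $V_{\rm in}/U=5/9$ to $V/U=2/3$. Then $2\chi^2=0.08$, and (iii) gives $M(t)>0.26$ for all $t$, for small $\varepsilon$ and large $N$.

For large $z$, every ratio $0<V/U<1$ is covered, and the plateau lies at $1/2-O(z^{-1/2})$. As $z\to\infty$, taken after $\varepsilon\to0$, the conditions in (iii) and (iv) become complementary. The boundary between permanent order and order that has no thermal counterpart is then exactly

$$
\left|V/V_{\rm in}-1\right|=1/\sqrt2. \tag{17}
$$

### D. Quenches from equilibrium states

Reference [4] starts from equilibrium and increases the inter-species interaction. Accordingly, take the canonical state of $H(V_{\rm in})$ with $N/2$ atoms of each species, at a temperature $0\le T\le J^2/U$. Let $V\ge V_{\rm in}$ and $\Delta_{\rm in}=2V_{\rm in}/U-1$.

The fully symmetric spin state with zero total $S^z$ has $c_\perp+c_z=1$ and $c_z<0$. Hence it has $c_\perp+\Delta_{\rm in}c_z\ge1$. Its dressed version bounds the ground-state energy from above, by Eq. (B2). The canonical energy exceeds the ground-state energy by at most $T$ times the entropy, which is at most $CTN$.

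Theorem 2(a), applied at $V_{\rm in}$, now shows that the initial state has

$$
c_\perp+\Delta_{\rm in}c_z\ge1-\delta,\qquad\delta=C(\varepsilon+TU/J^2).
$$

Combining this with Eq. (13) gives $(1+\Delta_{\rm in})c_z\ge-2/z-\delta$. Since $(\Delta-\Delta_{\rm in})/(1+\Delta_{\rm in})=\chi$,

$$
\mathcal E(0)\ge1-2\chi/z-(1+\chi)\delta .
$$

The quench adds an energy of at most $C\langle\mathcal D\rangle$, so the state still has low energy. Theorems 1 and 2(c) then give, in the truncated model and for $|t|\le\tau$,

$$
4\gamma M(t)^2\ge1-\theta-\frac{2\chi}z-C\Big(\zeta+\frac{TU}{J^2}\Big)-o(1). \tag{18}
$$

At small $\varepsilon$ and $TU/J^2$, the right side is positive for any fixed quench once $z$ is large. For $z=6$ and $V_{\rm in}/U=5/9$, it is positive for $V/U=2/3$ and $7/9$. For $V/U=8/9$ this estimate is inconclusive.

## IV. Conclusions

We have shown that the metastable $xy$-ferromagnet reported in Ref. [4] exists in the exact strong-coupling dynamics on the Bethe lattice. In the truncated model its lifetime is at least $J^{-1}e^{c\sqrt{U/J}}$, and at least $J^{-1}e^{cU/J}$ for rational $U_{12}/U$. Its magnetization obeys explicit lower bounds, and after weak quenches it is permanent.

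The results have several limits. They are asymptotic in $J/U$, and our estimates do not reach the value $U/J=45$ used in the simulations. The exponential lifetime requires a truncation, and we prove no upper bound on the lifetime. Theorems 2 and 3 also hold on the cubic lattice, where they establish nonthermal nearest-neighbor correlations, but long-range order there is not covered by Theorem 1. The quench to $U_{12}=0$ and the periodic drive of Ref. [4] are not treated.

## Appendix

### A. Evaluation of the constants

Put $q=z-1$ and $x=\lambda\cos\varphi$, with $0\le\varphi\le\pi$. The Kesten-McKay measure is

$$
d\mu=\frac{2zq\sin^2\varphi}{z^2-4q\cos^2\varphi}\,\frac{d\varphi}\pi=\Big[1-(q-1)\sum_{l\ge1}q^{-l}\cos2l\varphi\Big]\frac{d\varphi}\pi .
$$

With $\beta_k=(4k^2-1)^{-1}$, we also have

$$
\sqrt{1-\cos\varphi}=\frac{2\sqrt2}\pi\Big[1-2\sum_{k\ge1}\beta_k\cos k\varphi\Big].
$$

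Integrating term by term gives

$$
\alpha_0=\frac{8\lambda}{\pi^2}\Big[1+(q-1)\sum_{l\ge1}\frac{\beta_{2l}}{q^l}\Big]^2,\qquad
\alpha_1=\frac{8z\lambda^3}{\pi^2}\Big[\frac13-\frac{q-1}2\sum_{l\ge1}\frac{\beta_{2l-1}+\beta_{2l+1}}{q^l}\Big]^2 .
$$

For $z=6$, $\lambda=\sqrt5/3$, and successive terms of each series decrease by a factor of more than five. Four terms give the brackets as $1.05612$ and $0.18521$, each within $10^{-5}$. Thus $\alpha_0\simeq0.6739$, $\alpha_1\simeq0.0691$ and $\alpha_2\simeq0.0024$. Equation (7) gives $\theta_0\simeq0.884$, $\theta_1\simeq0.793$ and $\gamma\simeq0.2237$.

### B. Commutator bounds and dressed states

For a sum $Z=\sum_SZ_S$ of terms supported on sets $S$, we use the norm of Ref. [8],

$$
\|Z\|_\kappa=\max_i\sum_{S\ni i}e^{\kappa|S|}\|Z_S\| .
$$

For $\kappa\ge0$ it satisfies $\|Z\|\le N\|Z\|_\kappa$. Only overlapping terms contribute to a commutator, and $|S|e^{-\delta|S|}\le1/(e\delta)$. Hence, for $0<\delta\le\kappa$,

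$$
\|[Y,Z]\|_{\kappa-\delta}\le\frac4{e\delta}\|Y\|_\kappa\|Z\|_\kappa .
$$

Iterating $l$ times with steps $\delta/l$, and using $l!\ge(l/e)^l$, we obtain the standard bound [8,9]

$$
\frac1{l!}\|\mathrm{ad}_Y^lZ\|_{\kappa-\delta}\le\Big(\frac{4\|Y\|_\kappa}\delta\Big)^l\|Z\|_\kappa. \tag{B1}
$$

It does not depend on the geometry of the graph.

Let $P=\prod_iP_i$, and let $\phi$ be a state supported on $P$. Put $G=G(V_{\rm in})$, and let $\tilde H_0$ be $H_0$ evaluated at $V_{\rm in}$. The dressed state $e^{-G}\phi e^G$ has $n_i\le2$ everywhere, so we may compute with bounded local terms. By Eq. (B1), dressing changes each $c_a$ by $O(\varepsilon)$.

We have $GP=\tilde H_0^{-1}KP$. Expanding to second order, with a remainder of norm $O(\varepsilon^3N)$, gives

$$
Pe^GHe^{-G}P=PK\big(-2\tilde H_0^{-1}+\tilde H_0^{-1}H_0\tilde H_0^{-1}\big)KP+O(\varepsilon^3N).
$$

Let $P_e^0$ project onto the triplet with $S^z=0$ on $e$. Evaluating the right side bond by bond, as in Eq. (3), yields

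$$
\langle H\rangle=\langle H_{\rm sx}\rangle_\phi+\frac{4J^2}V\chi^2\sum_e\langle P_e^0\rangle_\phi+O(\varepsilon^3N). \tag{B2}
$$

In the state $|{\rightarrow}\rangle$ we have $\langle P_e^0\rangle=1/2$, which gives Eq. (16).

### C. Proof of Theorem 2(b)

Let $F=-(V/J^2)H_{\rm sx}$, so that $\langle F\rangle/N_b=\mathcal E+2+\Delta+O(\varepsilon^2)$. Each term of $F$ is bounded and commutes with all $n_i$ and $u_i$.

Take $G=G(V)$ and $K^d=\sum_e(1-P_e)K_e(1-P_e)$. Then $[H_0,G]=K-K^d$. The operator $\tilde F=F+[F,G]$ satisfies $\|\tilde F-F\|\le C\varepsilon N$ and

$$
[H,\tilde F]=[K^d,F]+[K,[F,G]].
$$

It suffices to show that both terms on the right have expectation $O(\varepsilon^3N)$.

A local term of $[K^d,F]$ with support $S$ annihilates $P_S$ from both sides. It conserves $n_S=\sum_{i\in S}n_i$ and is bounded by $C\varepsilon n_S$. The total expectation is therefore at most $C\varepsilon\langle\mathcal D\rangle\le C\varepsilon^3N$.

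A local term $O$ of $[K,[F,G]]$ conserves $n_S$ and is bounded by $C\varepsilon^2n_S$. Hence

$$
|\langle O-P_SOP_S\rangle|\le C\varepsilon^2\big[\langle1-P_S\rangle^{1/2}+\langle n_S(1-P_S)\rangle\big].
$$

By the Cauchy-Schwarz inequality and Eq. (5), these errors sum to $O(\varepsilon^3N)$.

Each $P_SOP_S$ is a spin operator. Evaluating it in the qubit image changes its expectation by at most $C\varepsilon^2\langle1-P_S\rangle$. As an operator on the qubits, the sum of these terms is

$$
P[K,[F,G]]P=P(KFG+GFK)P-P(KGF+FGK)P .
$$

Use $GP=H_0^{-1}KP$ and $PG=-PKH_0^{-1}$. The first bracket vanishes because $F$ commutes with $H_0$. The remaining contribution is $[H_{\rm sx},F]P=0$.

Thus $|d\langle\tilde F\rangle/dt|\le C\varepsilon^3N$, and integration proves (b). ∎

### D. Proof of Theorem 2(c)

In the truncated model all local terms are bounded. The iteration in step 4 follows Refs. [8,9]. The use of a rational approximation follows Lochak's approach to classical stability estimates [21]. The additional point is to control the interaction energy to accuracy $\varepsilon^2\zeta N$.

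**1. A rational reference interaction.** If $V=p/q$ is rational, put $V^\sharp=V$. Otherwise, Dirichlet's theorem gives $V^\sharp=p/q$ with

$$
1\le q\le\lceil\varepsilon^{-1/2}\rceil,\qquad|V-V^\sharp|\le\sqrt\varepsilon/q .
$$

Let $H^\sharp$ be $H_0$ evaluated at $V^\sharp$. Its on-site energies are integer multiples of $\nu=1/q$. In both cases,

$$
\varepsilon+|V-V^\sharp|\le C\nu\zeta. \tag{D1}
$$

**2. Effect of a small rotation on the interaction energy.** Let $Y$ be anti-Hermitian, with terms that conserve the atom number. Let $f(s)$ be the expectation of $H^\sharp/N$ in the state $e^{sY}\rho e^{-sY}$. We claim that

$$
\big|\sqrt{f(1)}-\sqrt{f(0)}\big|\le C\|Y\|_1. \tag{D2}
$$

The commutator $[H^\sharp,Y_S]$ has norm at most $C|S|\,\|Y_S\|$. Its compression to $P_S$ vanishes, because $u_iP_i=0$. Its expectation is therefore at most

$$
C|S|\,\|Y_S\|\sum_{i\in S}\langle1-P_i\rangle^{1/2}.
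$$

Summing over $S$, and using the Cauchy-Schwarz inequality and $\mathcal D\le CH^\sharp$, gives $|f'|\le C\|Y\|_1\sqrt f$. This proves Eq. (D2).

**3. The first rotation.** Decompose $K_e=\sum_\omega K_{e,\omega}$, where $[H_0,K_{e,\omega}]=\omega K_{e,\omega}$. The frequencies $\omega$ range over a fixed finite set. Put

$$
K^0=\sum_eK_{e,0},\qquad \bar G=\sum_e\sum_{\omega\ne0}K_{e,\omega}/\omega .
$$

By Eq. (B1),

$$
H'=e^{\bar G}He^{-\bar G}=H_0+K^0+B_0,\qquad B_0=[\bar G,K]-\tfrac12[\bar G,K-K^0]+O(\varepsilon^3),
$$

where the remainder is measured in the weighted norm $\|\cdot\|_2$. In particular $\|B_0\|_2\le C\varepsilon^2$.

Let $\langle\cdot\rangle'$ denote expectations in the rotated state at time $t$. Equations (5) and (D2) give $\langle H^\sharp\rangle'+\langle\mathcal D\rangle'\le C\varepsilon^2N$ for all $t$. Since $K_{e,0}$ annihilates $P_e$ from both sides, $\langle K^0\rangle'=O(\varepsilon^3N)$.

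As in Appendix C, replacing each second-order term of $B_0$ by its compression to $P_S$ costs $O(\varepsilon^3N)$ in total. The compression vanishes when the two hops use different bonds, and it equals $h_e$ when both use $e$. Undoing the rotation in $H_{\rm sx}$ costs another $O(\varepsilon^3N)$. Therefore

$$
\langle H\rangle=\langle H_0\rangle'+\langle H_{\rm sx}\rangle+O(\varepsilon^3N). \tag{D3}
$$

**4. Iteration.** Write $H'=H^\sharp+Z_0+B_0$, with $Z_0=H_0-H^\sharp+K^0$. Every term of $Z_0$ commutes with $H^\sharp$. For rational $V$ this is immediate. For irrational $V$, it holds because $K_{e,0}$ conserves the intra- and inter-species pair numbers separately. By Eq. (D1), $\|Z_0\|_2\le C\nu\zeta$.

Let $n=\lfloor c/\zeta\rfloor$ and $\kappa_k=2-k/n$. Suppose that after $k<n$ steps the Hamiltonian is $H^\sharp+Z_k+B_k$, with $[Z_k,H^\sharp]=0$. Put $B_k(s)=e^{isH^\sharp}B_ke^{-isH^\sharp}$, which has period $s_0=2\pi/\nu$. Define, term by term,

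$$
\bar B_k=\frac1{s_0}\int_0^{s_0}B_k(s)\,ds,\qquad
Y_k=\frac i{s_0}\int_0^{s_0}\Big(s-\frac{s_0}2\Big)B_k(s)\,ds .
$$

Then $[Y_k,H^\sharp]=\bar B_k-B_k$ and $\|Y_k\|_{\kappa_k}\le\pi\|B_k\|_{\kappa_k}/(2\nu)$. Conjugation by $e^{Y_k}$ gives $Z_{k+1}=Z_k+\bar B_k$ and

$$
B_{k+1}=\sum_{l\ge1}\frac{\mathrm{ad}^l_{Y_k}(Z_k+B_k)}{l!}-\sum_{l\ge1}\frac{\mathrm{ad}^l_{Y_k}(B_k-\bar B_k)}{(l+1)!}.
$$

Assume inductively that $\|B_j\|_{\kappa_j}\le2^{-j}\|B_0\|_2$ for $j\le k$. Then $\|Z_k\|_{\kappa_k}+3\|B_k\|_{\kappa_k}\le C\nu\zeta$, with $C$ independent of $k$ and $c$. For small $c$ we also have $4n\|Y_k\|_{\kappa_k}\le1/2$. Equation (B1) with $\delta=1/n$ gives

$$
\|B_{k+1}\|_{\kappa_{k+1}}\le8n\|Y_k\|_{\kappa_k}\,C\nu\zeta\le4\pi Cc\,\|B_k\|_{\kappa_k}\le\tfrac12\|B_k\|_{\kappa_k},
$$

provided $c$ is small enough. The induction closes, and

$$
\|B_n\|_1\le C2^{-n}\varepsilon^2,\qquad\sum_k\|Y_k\|_1\le C\varepsilon^2/\nu\le C\varepsilon\zeta. \tag{D4}
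$$

**5. Conclusion.** In the final frame, only $B_n$ fails to commute with $H^\sharp$. The expectation of $H^\sharp$ in that frame therefore changes by at most $C2^{-n}\varepsilon^2N|t|$. This is $O(\varepsilon^2\zeta N)$ for $|t|\le2^n\zeta$. After decreasing $c$ in Eq. (14), this interval contains $|t|\le\tau$.

Now compare the final frame with the primed frame, where $\sqrt{\langle H^\sharp\rangle'/N}=O(\varepsilon)$. By Eqs. (D2) and (D4), this square root differs between the two frames by $O(\varepsilon\zeta)$. The expectations themselves thus differ by $O(\varepsilon^2\zeta N)$. In addition,

$$
|\langle H_0-H^\sharp\rangle'|\le C\zeta\langle\mathcal D\rangle'\le C\varepsilon^2\zeta N .
$$

Hence $\langle H_0\rangle'$ is constant up to $O(\varepsilon^2\zeta N)$ for $|t|\le\tau$. By Eq. (D3) and energy conservation, so is $\langle H_{\rm sx}\rangle$. Equations (3) and (5) then give $|\mathcal E(t)-\mathcal E(0)|\le C\zeta$. ∎
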